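\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\f}[1]{\mathrm{F}_{#1}}
\newcommand{\ff}[1]{\calF\text{-}\mathrm{F}_{#1}}

\begin{document}

\title{A short proof of Brown's criterion for families of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group and $\calF$ a family of subgroups. Mart\'inez-Pedroza and
S\'anchez Salda\~na proved an analogue of Brown's criterion for the finiteness
property $\ff{n}$. We give a short proof that uses only cellular approximation
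and the extension of maps and homotopies over cells. It treats all degrees
alike, and it needs no blow-up construction, no homology and no Hurewicz
theorem. The same argument replaces their hypothesis of a $G$-finite
$0$-skeleton, and their alternative chain condition on $\calF$, by a condition
that is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a discrete group and $\calF$ is a \emph{family} of
subgroups: a non-empty set of subgroups of $G$ containing all conjugates and
all subgroups of its members. For $K\leq G$, we write $\calF\cap K$ for the set
of members of $\calF$ contained in $K$. In a $G$-CW-complex, $G$ permutes the
cells and the stabilizer $G_\sigma$ of a cell $\sigma$ fixes $\sigma$
pointwise. The complex is \emph{$G$-finite} if it has finitely many orbits of
cells, and is an \emph{$\calF$-$G$-CW-complex} if every $G_\sigma$ lies in
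$\calF$. A $G$-space $T$ is \emph{$\calF$-$m$-connected} if $T^H$ is
$m$-connected for all $H\in\calF$, where $(-1)$-connected means non-empty.

An $\calF$-$G$-CW-complex $E$ with $E^H$ contractible for all $H\in\calF$ is
called a \emph{model for $E_\calF G$}. For $n\geq 0$, the group $G$ has
\emph{type $\ff{n}$} if some model has $G$-finite $n$-skeleton. It is the same
to ask for a \emph{witness for $\ff{n}$}, that is, a $G$-finite
$\calF$-$(n-1)$-connected $\calF$-$G$-CW-complex of dimension at most $n$.
Indeed, a witness is completed to a model by attaching orbits of cells of
dimension greater than $n$.

Brown~\cite{Br87} showed how to read the finiteness properties of a group from
a filtration of a complex on which it acts. Topological proofs of his criterion
for $\f{n}$ can be found in \cite[Section~7.4]{Ge08}, \cite{DK18} and
\cite[Section~4]{BHQ24}. For families, Fluch and Witzel~\cite{FW13} obtained
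the homological criterion, and Mart\'inez-Pedroza and S\'anchez
Salda\~na~\cite{MPSS20} the homotopical one, which is our subject. We use their
terminology.

A $G$-CW-complex $X$ is \emph{$\calF$-$n$-good} if it is
$\calF$-$(n-1)$-connected and, for $p\leq n$, the stabilizer of each $p$-cell
$\sigma$ has type $(\calF\cap G_\sigma)$-$\f{n-p}$. The stabilizers need not
belong to $\calF$. A \emph{filtration of finite $n$-type} is an increasing
system $\{X_\alpha\}_{\alpha\in I}$ of $G$-subcomplexes, indexed by a directed
set, with union $X$ and with every $X_\alpha^{(n)}$ $G$-finite. It is
\emph{$\pi_k$-$\calF$-essentially trivial} if each $\alpha$ admits
$\beta\geq\alpha$ such that, for all $H\in\calF$, every map $S^k\to X_\alpha^H$
is null-homotopic in $X_\beta^H$. In other words,
$\pi_k(X_\alpha^H)\to\pi_k(X_\beta^H)$ is trivial at all base points if $k>0$,
and takes at most one value if $k=0$.

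\begin{theorem}\label{thm:main}
Let $n\geq0$, let $X$ be an $\calF$-$n$-good $G$-CW-complex, and let
$\{X_\alpha\}_{\alpha\in I}$ be a filtration of finite $n$-type. The following
are equivalent.
\begin{enumerate}
\item\label{it:type} $G$ has type $\ff{n}$.
\item\label{it:ess} The filtration is $\pi_k$-$\calF$-essentially trivial for
$0\leq k<n$, and there is an $\alpha$ such that $X_\alpha^H\neq\emptyset$ for
all $H\in\calF$.
\item\label{it:map} There are a model $E$ for $E_\calF G$, an index $\alpha$,
and a $G$-map $E^{(n)}\to X_\alpha$.
\end{enumerate}
\end{theorem}

The last clause of~\eqref{it:ess} is the condition in degree $-1$ that appears
in~\cite{FW13}. It cannot be omitted, see Example~\ref{ex:plane}. It is
automatic in both cases of the next statement.

\begin{corollary}\label{cor:main}
Let $X$ and $\{X_\alpha\}_{\alpha\in I}$ be as in Theorem~\ref{thm:main}. If
$G$ has type $\ff{n}$, then the filtration is $\pi_k$-$\calF$-essentially
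trivial for $0\leq k<n$. The converse holds if either
\begin{enumerate}
\item[(a)] $X^{(0)}$ is $G$-finite, or
\item[(b)] there are $P_1,\dots,P_m\in\calF$ such that every member of $\calF$
is conjugate into some $P_i$; equivalently, $G$ has type $\ff{0}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a) let $V=X^{(0)}$. In case (b) choose a vertex $v_i\in X^{P_i}$ for
each $i$ and let $V=\bigcup_i Gv_i$. In both cases every $H\in\calF$ fixes a
point of $V$, and $V$ lies in some $X_\alpha$ because it consists of finitely
many orbits. Now apply Theorem~\ref{thm:main}.
\end{proof}

With hypothesis (a), this is the main theorem of~\cite{MPSS20}, their
Theorem~1.1. With hypothesis (b), it strengthens their Theorem~1.2, which also
requires the ascending chain condition on $\calF$.

The proof in~\cite{MPSS20} begins by replacing $X$ and its filtration with a
blow-up whose isotropy lies in $\calF$, using the construction of
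Haefliger~\cite{Ha92} and L\"uck~\cite{Lu00}. This is the usual way of handling
large stabilizers; see \cite[Theorem~2.2]{LSS26} for a recent instance.
Witnesses are then built by separate arguments in degrees $1$, $2$ and at least
$3$, the last involving Bredon modules and the Hurewicz theorem. Their
Theorem~1.2 needs a further study of equivariant systems of trees.

The present proof is shorter because of statement~\eqref{it:map}, which asks
only for the existence of a map. We show that $G$ has type $\ff{n}$ as soon as
$E^{(n)}$ maps equivariantly to \emph{some} $G$-finite $\calF$-$G$-CW-complex
(Proposition~\ref{prop:witness}). No connectivity is required of the target or
of the map. It is therefore unnecessary to rebuild $X$ up to homotopy
equivalence, and one explicit deformation of the product
$X_\alpha^{(n)}\times E$ takes care of the stabilizers
(Lemma~\ref{lem:compress}).

Several ingredients have precedents. Lemma~\ref{lem:spheres} is a form of the
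familiar argument that compares two highly connected complexes through a
homotopy with cocompact image, as in \cite[Section~4]{BHQ24} and in the proof
of necessity in~\cite{MPSS20}. Proposition~\ref{prop:witness} is in the spirit
of Wall's results on finite domination~\cite{Wa65}.
Proposition~\ref{prop:factor} is a weak form of what the blow-up provides, and
the product with $E$ is the one underlying the Borel construction. We prove all
of these statements directly.

\subsection*{Organization}
Section~\ref{sec:prelim} recalls the standard facts that we use.
Sections~\ref{sec:witness} and~\ref{sec:factor} prove the two propositions just
mentioned, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:final} contains an example and a remark.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant maps and classifying spaces}
Products carry the compactly generated topology, the product cell structure and
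the diagonal action. We set $Z^{(-1)}=\emptyset$. Two basic facts about a
$G$-CW-pair $(Z,Z')$ will be used, see \cite[Sections~1 and~2]{Lu89}. The pair
has the $G$-homotopy extension property. Also, a $G$-map from $Z$ to a
$G$-CW-complex that is cellular on $Z'$ is $G$-homotopic, relative to $Z'$, to
a cellular map (\emph{cellular approximation}).

A $G$-map $G/H\times D^k\to T$ is the same as a map $D^k\to T^H$. Hence a
$G$-map to $T$ extends over an orbit of $k$-cells with stabilizer $H$ exactly
when the image of the attaching sphere is null-homotopic in $T^H$; for $k=0$
the condition is $T^H\neq\emptyset$. Applying this to the cells of $Z$, and of
$Z\times[0,1]$, gives the following.

\begin{lemma}\label{lem:maps}
Let $Z$ be an $\calF$-$G$-CW-complex and $T$ an $\calF$-$(n-1)$-connected
$G$-space. If $\dim Z\leq n$, there is a $G$-map $Z\to T$. If $\dim Z<n$, any
two such maps are $G$-homotopic. If $T$ is a model for $E_\calF G$, both
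conclusions hold for $Z$ of any dimension. \qed
\end{lemma}

Let $E$ be a model for $E_\calF G$. Then $E^{(n)}$ is
$\calF$-$(n-1)$-connected, since $(E^{(n)})^H$ is the $n$-skeleton of $E^H$.
For every subgroup $K\leq G$, the complex $E$ is also a model for
$E_{\calF\cap K}K$.

\subsection{Bounded subsets}
Call a subset of a $G$-CW-complex \emph{bounded} if it is contained in
$G\cdot C$ for some compact set $C$, or equivalently in a $G$-finite
$G$-subcomplex. Finite unions of bounded sets are bounded, and so are their
images under $G$-maps. A bounded subset of a filtered complex lies in one term
of the filtration, because the index set is directed.

\section{Finding witnesses for $\ff{n}$ groups}\label{sec:witness}

\begin{proposition}\label{prop:witness}
Let $E$ be a model for $E_\calF G$. If there is a $G$-map from $E^{(n)}$ to a
$G$-finite $\calF$-$G$-CW-complex, then $G$ has type $\ff{n}$.
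\end{proposition}

The proof rests on the following lemma, which will be used again in
Section~\ref{sec:proof}.

\begin{lemma}\label{lem:spheres}
Let $E$ be a model for $E_\calF G$, let $T$ be an $\calF$-$(n-1)$-connected
$G$-CW-complex, and let $f\colon E^{(n)}\to T$ be a $G$-map with bounded image.
Let $q\colon L\to T$ be a $G$-map, where $L$ is a $G$-finite
$\calF$-$G$-CW-complex. Then there is a $G$-finite $G$-subcomplex
$Y\subseteq T$, containing the images of $f$ and $q$, such that $q\circ s$ is
null-homotopic in $Y^H$ for all $H\in\calF$, all $0\leq k<n$ and all maps
$s\colon S^k\to L^H$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:maps} provides a $G$-map $u\colon L^{(n-1)}\to E^{(n)}$ and a
$G$-homotopy $h\colon L^{(n-1)}\times[0,1]\to T$ from the restriction of $q$ to
$f\circ u$. The images of $f$, $q$ and $h$ are bounded. Let $Y$ be a $G$-finite
$G$-subcomplex containing all three.

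Given $s$, we may assume by cellular approximation that its image lies in
$(L^{(n-1)})^H$. Then $h$ gives a homotopy in $Y^H$ from $q\circ s$ to
$f\circ u\circ s$. The latter is null-homotopic in $Y^H$, because $u\circ s$ is
null-homotopic in $(E^{(n)})^H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:witness}]
By Lemma~\ref{lem:maps}, the $m$-skeleton of any model maps equivariantly to
$E^{(n)}$ when $m\leq n$. So the hypothesis does not depend on the model, and
it persists when $n$ is lowered. By induction on $n$ we may therefore take
$E^{(n-1)}$ to be $G$-finite; for $n=0$ it is empty.

By hypothesis and cellular approximation, $E^{(n)}$ maps to a $G$-finite
$\calF$-$G$-CW-complex of dimension at most $n$. This complex maps back to
$E^{(n)}$ by Lemma~\ref{lem:maps}, and the composite
$f\colon E^{(n)}\to E^{(n)}$ has bounded image. Apply Lemma~\ref{lem:spheres}
with $T=E^{(n)}$ and with $q$ the inclusion of $E^{(n-1)}$. We obtain a
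$G$-finite complex $Y$ with $E^{(n-1)}\subseteq Y\subseteq E^{(n)}$.

Let $H\in\calF$. The set $Y^H$ contains $f((E^{(n)})^H)$, so it is non-empty.
A map $S^k\to Y^H$ with $k<n$ can be homotoped within $Y^H$ into
$(E^{(n-1)})^H$, and is then null-homotopic in $Y^H$ by the choice of $Y$. Thus
$Y$ is a witness for $\ff{n}$.
\end{proof}

\section{Passing to isotropy in $\calF$}\label{sec:factor}

In this section $E$ is a model for $E_\calF G$, and $A$ is a $G$-finite
$G$-CW-complex of dimension at most $n$ in which the stabilizer of each
$p$-cell $\sigma$ has type $(\calF\cap G_\sigma)$-$\f{n-p}$.

\begin{proposition}\label{prop:factor}
There are a $G$-finite $\calF$-$G$-CW-complex $L$ and a $G$-map
$q\colon L\to A$ with the following property. If $Z$ is an
$\calF$-$G$-CW-complex of dimension at most $n$, then every $G$-map $Z\to A$
factors through $q$ up to $G$-homotopy.
\end{proposition}

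We will find $L$ inside $A\times E$, whose cell stabilizers lie in $\calF$
because those of $E$ do.

\begin{lemma}\label{lem:compress}
The identity of $A\times E$ is $G$-homotopic to a map $c$ such that
$c\bigl((A\times E)^{(n)}\bigr)$ is bounded.
\end{lemma}

\begin{proof}
We use induction on the number of orbits of cells of $A$, the empty complex
being trivial. Let $\sigma$ be an open cell of maximal dimension $p$, with
stabilizer $K$ and characteristic map $\chi\colon D^p\to A^K$. Let $B$ be the
subcomplex $A\setminus G\sigma$. By induction and homotopy extension, the
identity of $A\times E$ is $G$-homotopic to a map $c'$ such that
$c'\bigl((B\times E)^{(n)}\bigr)$ is bounded.

Choose a model $E_K$ for $E_{\calF\cap K}K$ with $K$-finite $(n-p)$-skeleton.
Since $E$ is another model, Lemma~\ref{lem:maps} and cellular approximation
give cellular $K$-maps $E\to E_K\to E$ and a cellular $K$-homotopy
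$h\colon E\times[0,1]\to E$ from the identity to their composite. Hence, for
some compact set $C\subseteq E$,
\begin{equation}\label{eq:h}
h\bigl(E^{(n-p)}\times\{1\}\bigr)\subseteq K\cdot C
\qquad\text{and}\qquad
h\bigl(E^{(n-p)}\times[0,1]\bigr)\subseteq E^{(n-p+1)}.
\end{equation}

The space $A\times E$ is obtained from $B\times E$ by attaching
$G\times_K(D^p\times E)$ along $G\times_K(\partial D^p\times E)$. For
$t\in[0,1]$, define $d_t\colon A\times E\to A\times E$ to be the identity on
$B\times E$, and put
\[
d_t\bigl(g\cdot(\chi(x),e)\bigr)
= g\cdot\left(\chi\Bigl(\frac{x}{\max\{|x|,\,1-t/2\}}\Bigr),\;
h\bigl(e,\min\{t,\,2-2|x|\}\bigr)\right)
\]
for $g\in G$, $x\in D^p$ and $e\in E$. (If $p=0$, then $x=0$.) The formula is
compatible with the action of $K$, since $h$ is $K$-equivariant and $K$ fixes
$\chi(D^p)$ pointwise. It gives the identity when $|x|=1$ and when $t=0$. So
$d_t$ is a $G$-homotopy starting at the identity.

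A point of $(A\times E)^{(n)}$ outside $B\times E$ is a translate of a point
$(\chi(x),e)$ with $e\in E^{(n-p)}$. By~\eqref{eq:h},
\[
d_1(\chi(x),e)\in
\begin{cases}
K\cdot\bigl(\chi(D^p)\times C\bigr) & \text{if } |x|\leq 1/2,\\[2pt]
B^{(p-1)}\times E^{(n-p+1)}\subseteq (B\times E)^{(n)} & \text{if } |x|\geq 1/2.
\end{cases}
\]
Therefore $d_1$ carries $(A\times E)^{(n)}$ into
$(B\times E)^{(n)}\cup G\cdot(\chi(D^p)\times C)$. Both parts of this union
have bounded image under $c'$, so we can take $c=c'\circ d_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Let $L$ be a $G$-finite $G$-subcomplex of $A\times E$ containing
$c\bigl((A\times E)^{(n)}\bigr)$, and let $q$ be the projection to $A$. Given a
$G$-map $\varphi\colon Z\to A$, choose a $G$-map $u\colon Z\to E$ and a
cellular approximation $\psi$ of $(\varphi,u)\colon Z\to A\times E$. Then
$c\circ\psi$ has image in $L$ and is $G$-homotopic in $A\times E$ to
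$(\varphi,u)$. Projecting to $A$ shows that $q\circ c\circ\psi$ is
$G$-homotopic to $\varphi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For every $\alpha$, the complex $A=X_\alpha^{(n)}$ satisfies the hypotheses of
Section~\ref{sec:factor}. Let $q_\alpha\colon L_\alpha\to X_\alpha^{(n)}$ be
the map given by Proposition~\ref{prop:factor}.

\medskip
\noindent\eqref{it:type}$\Rightarrow$\eqref{it:ess}.
Take a model $E$ with $G$-finite $n$-skeleton. By Lemma~\ref{lem:maps} there is
a $G$-map $f\colon E^{(n)}\to X$, and its image is bounded. Given $\alpha$,
apply Lemma~\ref{lem:spheres} to $f$ and $q_\alpha\colon L_\alpha\to X$, and
choose $\beta\geq\alpha$ so that $X_\beta$ contains the resulting subcomplex
$Y$. Since $X_\beta$ contains the image of $f$, we have
$X_\beta^H\neq\emptyset$ for all $H\in\calF$.

Let $H\in\calF$ and $0\leq k<n$. A map $S^k\to X_\alpha^H$ can be homotoped
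into the $n$-skeleton, where it defines a $G$-map
$G/H\times S^k\to X_\alpha^{(n)}$. By Proposition~\ref{prop:factor}, the
original map is thus homotopic in $X_\alpha^H$ to $q_\alpha\circ s$ for some
$s\colon S^k\to L_\alpha^H$. This is null-homotopic in
$Y^H\subseteq X_\beta^H$.

\medskip
\noindent\eqref{it:ess}$\Rightarrow$\eqref{it:map}.
Let $E$ be any model. We construct $G$-maps
$f_k\colon E^{(k)}\to X_{\alpha_k}$ for $0\leq k\leq n$. The last clause
of~\eqref{it:ess} gives $\alpha_0$ and $f_0$. Given $f_k$ with $k<n$, choose
$\alpha_{k+1}\geq\alpha_k$ so that, for all $H\in\calF$, every map
$S^k\to X_{\alpha_k}^H$ is null-homotopic in $X_{\alpha_{k+1}}^H$. Then $f_k$
extends over each orbit of $(k+1)$-cells of $E$, with values in
$X_{\alpha_{k+1}}$. This defines $f_{k+1}$.

\medskip
\noindent\eqref{it:map}$\Rightarrow$\eqref{it:type}.
By cellular approximation there is a $G$-map $E^{(n)}\to X_\alpha^{(n)}$.
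Proposition~\ref{prop:factor} yields a $G$-map $E^{(n)}\to L_\alpha$, so $G$
has type $\ff{n}$ by Proposition~\ref{prop:witness}. \qed

\section{Final remarks}\label{sec:final}

Essential triviality in all degrees $k\geq0$ does not by itself imply even type
$\ff{0}$. This can be seen on a standard model; compare~\cite{LW12}.

\begin{example}\label{ex:plane}
Let $G=\Z^2$, let $\calF$ be the family of cyclic subgroups, and let
$C_1,C_2,\dots$ be the distinct maximal ones. Let $R_i$ be a line on which
$G/C_i\cong\Z$ acts by translations. Let $G$ act freely on the square tiling of
$\R^2$, and choose cellular $G$-maps $\R^2\to R_i$. Glue their mapping
cylinders along $\R^2$ to obtain $X$, and let $X_j$ be the union of the first
$j$ cylinders.

Each cylinder deformation retracts non-equivariantly onto $\R^2$, so $X$ and
all the $X_j$ are contractible. A non-trivial $H\in\calF$ lies in exactly one
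$C_i$. Then $X^H=R_i$, and $X_j^H$ is $R_i$ if $j\geq i$ and is empty
otherwise. Thus $X$ is a model for $E_\calF G$, and in particular is
$\calF$-$n$-good for every $n$. The $X_j$ are $G$-finite and form a
$\pi_k$-$\calF$-essentially trivial filtration for every $k\geq0$. However,
$C_{j+1}$ fixes no point of $X_j$, so $G$ does not have type $\ff{0}$, by
Theorem~\ref{thm:main}.
\end{example}

\begin{remark}
The connectivity of $X$ was used only for
\eqref{it:type}$\Rightarrow$\eqref{it:ess}. Propositions~\ref{prop:witness}
and~\ref{prop:factor} show that $G$ has type $\ff{n}$ whenever $E^{(n)}$ admits
a $G$-map to a complex $A$ as in Section~\ref{sec:factor}, whatever the
homotopy types of the fixed point sets of $A$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br87}
K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra
\textbf{44} (1987), 45--75.

\bibitem{BHQ24}
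K.-U. Bux, E.~Hartmann and J.~P. Quintanilha, \emph{Geometric invariants of
locally compact groups: the homotopical perspective}, arXiv:2410.19501.

\bibitem{DK18}
C.~Dru\c{t}u and M.~Kapovich, \emph{Geometric group theory}, Amer. Math. Soc.
Colloq. Publ., vol.~63, American Mathematical Society, 2018.

\bibitem{FW13}
M.~Fluch and S.~Witzel, \emph{Brown's criterion in Bredon homology}, Homology
Homotopy Appl. \textbf{15} (2013), 153--162; arXiv:1206.0962.

\bibitem{Ge08}
R.~Geoghegan, \emph{Topological methods in group theory}, Grad. Texts in Math.,
vol.~243, Springer, 2008.

\bibitem{Ha92}
A.~Haefliger, \emph{Extension of complexes of groups}, Ann. Inst. Fourier
(Grenoble) \textbf{42} (1992), 275--311.

\bibitem{LSS26}
K.~Li and L.~J. S\'anchez Salda\~na, \emph{Improving finiteness properties via
factorisation}, arXiv:2612.12198.

\bibitem{Lu89}
W.~L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes
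in Math., vol.~1408, Springer, 1989.

\bibitem{Lu00}
W.~L\"uck, \emph{The type of the classifying space for a family of subgroups},
J. Pure Appl. Algebra \textbf{149} (2000), 177--203.

\bibitem{LW12}
W.~L\"uck and M.~Weiermann, \emph{On the classifying space of the family of
virtually cyclic subgroups}, Pure Appl. Math. Q. \textbf{8} (2012), 497--555.

\bibitem{MPSS20}
E.~Mart\'inez-Pedroza and L.~J. S\'anchez Salda\~na, \emph{Brown's criterion
and classifying spaces for families}, J. Pure Appl. Algebra \textbf{224}
(2020); arXiv:1908.05543.

\bibitem{Wa65}
C.~T.~C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2)
\textbf{81} (1965), 56--69.

\end{thebibliography}

\end{document}
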